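# Exact Threshold Scaling under Photo Excitation of Spin-crossover Materials with Anisotropic Elastic Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light-driven switching is analyzed for a harmonic spin-crossover crystal whose elastic interaction has an infinite-range part and a weak, non-summable $1/r^d$ part. We prove that the threshold intensity is a sharp spinodal point, although the order parameter obeys no closed equation and detailed balance is absent. In the critical window the relaxation time of $N$ molecules, divided by $N^{1/3}$, converges with all its moments to a universal law. The amplitudes of the scaling form are given exactly by response and correlation integrals.

---

Spin-crossover solids are built from molecules that have a small low-spin (LS) state and a larger, more degenerate high-spin (HS) state. Light converts LS molecules to HS even at low temperatures [1]. Each converted molecule strains the lattice, so the conversion is cooperative, and the crystal can act as a switch with a threshold intensity.

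We write $\sigma_i=+1$ $(-1)$ for HS (LS) on the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$, $N=L^d$ and $M=N^{-1}\sum_i\sigma_i$. Integrating out a harmonic lattice at constant pressure [2,3] leaves

$$
\frac{\mathcal H}{k_{\rm B}T}=H\sum_i\sigma_i-\frac{JN}{2}M^2-\frac12\sum_{i\ne j}K_{i-j}\sigma_i\sigma_j,\qquad K_r=\frac1N\sum_{q\neq0}\kappa(q)e^{iq\cdot r}. \tag{1}
$$

The field $H$ contains the level splitting, the degeneracy ratio and the pressure. We regard $K$ as a matrix with zero diagonal. The function $\kappa$ is real, even and periodic, with zero average. Its size $\epsilon$ is measured by

$$
|\partial^n\kappa(q)|\le\epsilon\,|q|^{-|n|}\qquad(|n|\le d+1,\ q\ne0). \tag{2}
$$

In an anisotropic crystal the limit of $\kappa$ at $q\to0$ depends on the direction. Then $K_r$ has an $r^{-d}$ tail and is not absolutely summable.

As an example, take a cubic crystal in which molecule $i$ imposes a stress-free dilation $e_0\sigma_i$ on its cell. Place the normal displacements on the cell faces and form the strains by centered differences. Put $\tilde q_l=2\sin(q_l/2)$, $\xi=C_{11}-C_{12}-2C_{44}$ and $\bar C=C_{11}+(d-1)C_{12}$. The dynamical matrix is $(C_{44}|\tilde q|^2+\xi\tilde q_l^2)\delta_{ll'}+(C_{12}+C_{44})\tilde q_l\tilde q_{l'}$. Eliminating the displacements and the uniform strain gives the couplings

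$$
\hat J(0)=d\,e_0^2\bar C,\qquad \hat J(q)=e_0^2\bar C^2\Big[C_{12}+C_{44}+\Big(\sum_l\frac{\tilde q_l^2}{C_{44}|\tilde q|^2+\xi\tilde q_l^2}\Big)^{-1}\Big]^{-1}.
$$

Subtracting the zone average of $\hat J$ from these yields $k_{\rm B}TJ$ and $k_{\rm B}T\kappa(q)$. For $\xi=0$ we have $\kappa=0$ and $J>0$, as in the isotropic theory of Larkin and Pikin [4]. Thus $\epsilon=O(\xi)$, while $J$ is of order one. Weak finite-range Ising couplings of either sign can also be included.

With short-range forces a metastable phase decays by droplet nucleation, and its spinodal is only a crossover [5]. Miyashita *et al.* [6] found different behavior in simulations of an elastic model irradiated with intensity $a$. Their relaxation times collapse onto

$$
\tau\propto N^{1/3}f\big(N^{2/3}(a-a_{\rm SP})\big), \tag{3}
$$

which they explained by analogy with the Husimi–Temperley model, $K=0$. In that model $M$ is itself a Markov process, and (3) follows from its Fokker–Planck equation [7], also under pumping [8]. The limiting one-variable problem is well understood [9–11]. For elastic lattices, simulated passage times have been compared with a mean-field master equation [2]. A macroscopic Fokker–Planck equation has also been obtained for a chain with nearest-neighbor and infinite-range couplings [12].

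To our knowledge, (3) has not been proved for any elastic lattice with $K\ne0$. There $M$ has no closed equation, the light leaves no Gibbs measure to work with, and the $r^{-d}$ tail violates Dobrushin's condition at every temperature.

In this paper we overcome these difficulties for all sufficiently small $\epsilon$, fixed independently of $N$. We obtain the whole distribution of $\tau$, together with the amplitudes in (3).

We use Glauber dynamics with pumping, as in Ref. [8]. Spin $i$ flips at the rate

$$
c_i=\tfrac12(1-\sigma_i\tanh h_i)+\tfrac a2(1-\sigma_i),\qquad h_i=J(M-\sigma_i/N)-H+(K\sigma)_i. \tag{4}
$$

The system starts in the perfect LS state, and $\tau$ is the first time at which $M\ge m_1$. We assume that there is a threshold at $K=0$. Precisely, for some $a_0>0$ and $-1<m_0<m_1<1$, the function

$$
v_0(m,a_0)=\tanh(Jm-H)-m+a_0(1-m) \tag{5}
$$

is positive on $[-1,m_1]$, except for a zero at $m_0$ with $\partial_m^2v_0>0$. An example is $J=2$, $H=\frac12\ln3$, $a_0=\frac12$, $m_0=0$, $m_1=\frac12$.

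The amplitudes are defined through a *frozen* process, in which $M-\sigma_i/N$ in (4) is replaced by a number $m$. Let $c_i^m$, $\mathcal L_m$, $P_t$ and $\mu_m$ be its rates, generator, semigroup and stationary law; the dependence on $a$ is implicit. Put $\mathcal RF=\int_0^\infty(P_tF-\mu_mF)\,dt$ and $\Phi_m=\mathcal RM$, and define

$$
\rho_L=\mu_m(M),\qquad \theta_L=\partial_{m'}\mu_{m'}(\Phi_m)\big|_{m'=m},\qquad S_L=N\int_0^\infty{\rm Cov}_{\mu_m}(M_0,M_t)\,dt. \tag{6}
$$

Here $\theta_L$ is the first time moment of the linear response of $M$ to $m$, and $S_L$ is a Green–Kubo integral.

**Theorem.** *There are $\epsilon_0,\alpha_0>0$ such that the following holds for $\epsilon\le\epsilon_0$. The quantities (6) have limits $\rho,\theta,S$ as $L\to\infty$. The equations*

$$
\rho(m,a)=m,\qquad\partial_m\rho(m,a)=1 \tag{7}
$$

*have a unique solution $(m_{\rm SP},a_{\rm SP})$ near $(m_0,a_0)$. At this point $\rho_a=\partial_a\rho$, $\rho_{mm}=\partial_m^2\rho$, $\theta$ and $S$ are positive. Put $\alpha=a-a_{\rm SP}$ and let $L\to\infty$.*

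*(i) For fixed $\alpha\in[-\alpha_0,0)$, we have $e^{c\alpha^2N}\le\tau\le e^{CN}$ with probability tending to one.*

*(ii) For fixed $\alpha\in(0,\alpha_0]$, we have $c\alpha^{-1/2}\le\tau\le C\alpha^{-1/2}$ with probability tending to one.*

*(iii) Suppose that*

$$
\Big(\frac{2\theta^2N^2}{\rho_{mm}S^2}\Big)^{1/3}\rho_a\,\alpha\to x\in\mathbb R,\qquad\text{and put}\quad\tau_N=\Big(\frac{4\theta^4N}{\rho_{mm}^2S}\Big)^{1/3}. \tag{8}
$$

*Then $\tau/\tau_N$ converges, in distribution and with all moments, to the passage time $\mathcal T_x$ from $-\infty$ to $+\infty$ of the diffusion*

$$
dX=(x+X^2)\,dt+\sqrt2\,dB_t. \tag{9}
$$

*In particular,*

$$
\frac{\langle\tau\rangle}{\tau_N}\to f(x)=\sqrt\pi\int_0^\infty u^{-1/2}e^{-xu-u^3/12}\,du. \tag{10}
$$

The function $f$ is known from the one-variable problem [10]. It behaves as $\pi x^{-1/2}$ for $x\to\infty$ and as $\pi|x|^{-1/2}e^{4|x|^{3/2}/3}$ for $x\to-\infty$. The new content is that the lattice dynamics reduces exactly to (9). We first control the frozen process, then show that the true process follows it, and finally identify the slow variable.

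Below, $(m,a)\in[-1,1]\times[a_0/2,2a_0]$, and $c,C$ are positive constants independent of $L,\epsilon,m,a$ and time. Let $|r|$ be the periodic maximum-norm distance, and put $p(r)=(1+|r|)^{-d}$. For a small $\delta>0$, we write $X\preceq Y$ or $X=O_*(Y)$ when $|X|\le CN^{n\delta}Y$ with an absolute constant $n$. Only finitely many such estimates occur. We fix $\delta$ so that always $n\delta<10^{-3}$, and then take $\epsilon$ small.

We begin with the interaction. Split $\kappa$ smoothly into pieces supported at $|q|\asymp2^{-n}$. By (2) and integration by parts, the Fourier coefficients of the $n$th piece are at most $C\epsilon2^{-nd}(1+2^{-n}|r|)^{-d-1}$. Only pieces with $2^n\le CL$ enter (1), and by Poisson summation they enter through their periodizations. Since $\kappa$ has zero average, this shows that the omitted diagonal term $N^{-1}\sum_{q\ne0}\kappa(q)$ is $O(\epsilon/N)$. It also gives

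$$
|K_r|\le C\epsilon\,p(r),\qquad\|K\|_{\ell^2\to\ell^2}\le C\epsilon. \tag{11}
$$

The next statement, a two-center version of Stein's weighted inequality [13], takes the place of summability.

**Lemma 1.** *For any sites $u,u'$ there is a weight $w>0$ with $w(u')/w(u)\ge c\,p(u'-u)^{-2(1-\delta)}$ such that $K$ has norm at most $C\epsilon$ on $\ell^2(w)$.*

*Proof.* If $|u'-u|<8$, take $w=1$. Otherwise let $k$ be maximal with $2^k\le|u'-u|/4$. For $0\le n<k$, let $A_n$ be the shell $2^n\le1+|j-u|<2^{n+1}$, and let $A_{2k-n}$ be the corresponding shell about $u'$. Let $A_k$ contain all other sites.

The block of $K$ between $A_n$ and $A_{n'}$ has norm at most $C\epsilon2^{-d|n-n'|/2}$. For $|n-n'|\le1$ this follows from (11). For the other blocks we bound the squared Hilbert–Schmidt norm. If $n+2\le n'\le k$, it is at most $|A_n|\sum_{|r|\ge2^{n'-1}}K_r^2\le C\epsilon^22^{d(n-n')}$, and the shells about $u'$ are treated alike. If $n<k<n'$, it is at most $C\epsilon^2|A_n||A_{n'}|2^{-2dk}$, which gives the same bound.

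Put $w=2^{d(1-\delta)n}$ on $A_n$. The blocks of $w^{1/2}Kw^{-1/2}$ then have the summable bounds $C\epsilon2^{-d\delta|n-n'|/2}$. ∎

Next we study how a local change spreads in the frozen process. Let $\sigma^A$ be $\sigma$ with the spins in $A$ reversed. Put $\nabla_iF=F(\sigma^i)-F(\sigma)$, $\partial_iF=-\sigma_i\nabla_iF/2$ and $\partial_A=\prod_{j\in A}\partial_j$. With $\eta_i=\tanh(Jm-H+(K\sigma)_i)$ we have

$$
\mathcal L_mF=\sum_i[\eta_i+a-(1+a)\sigma_i]\,\partial_iF,\qquad \partial_A(FG)=\sum_{B\subset A}(\partial_BF)(\sigma^{A\setminus B})\,\partial_{A\setminus B}G .
$$

For distinct sites $\mathbf j=(j_1,\dots,j_k)$, $k\le4$, the functions $U_{\mathbf j}=\partial_{\mathbf j}P_tF$ therefore obey

$$
\dot U_{\mathbf j}=\sum_ic_i^{\mathbf j}\nabla_iU_{\mathbf j}-k(1+a)U_{\mathbf j}+\sum_{\emptyset\ne A\subset\mathbf j}\sum_i(\partial_A\eta_i)(\sigma^{\mathbf j\setminus A})\,\partial_i\partial_{\mathbf j\setminus A}P_tF. \tag{12}
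$$

Here $c_i^{\mathbf j}(\sigma)=c_i^m(\sigma^{\mathbf j\setminus\{i\}})$. For $A=\{j_l\}$ the last factor is $U_{\mathbf j[l\to i]}$, where $j_l$ has been replaced by $i$. Omitting the terms with $|A|\ge2$ thus defines a closed equation $\dot U=\mathcal AU$. We consider it for arbitrary arrays of functions, set to zero on tuples with repeated entries. We also define

$$
[F]=\sqrt N\max_\sigma\Big(\sum_j(\partial_jF)^2\Big)^{1/2}.
$$

**Lemma 2.** *For small $\epsilon$,*

$$
\|(e^{t\mathcal A}U)_{\mathbf j}\|_\infty\le Ce^{-t/2}\sum_{\mathbf u}\prod_{l}p(j_l-u_l)^{1-\delta}\,\|U_{\mathbf u}\|_\infty,\qquad [P_tF]\le e^{-t/2}[F]. \tag{13}
$$

*Proof.* We use a weighted, pointwise form of the Bakry–Émery method [14]; an integrated form was applied to reversible Ising dynamics in Ref. [15]. Take weights $w_l$ from Lemma 1 and put $E(\sigma,t)=\sum_{\mathbf j}\prod_lw_l(j_l)\,U_{\mathbf j}^2$.

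Since $c_i^m\ge(1-\eta_i^2)/4$, we have $|c_i^{\mathbf j}-c_i^m|\le Cc_i^m\sum_l|K_{i-j_l}|$. Completing the square gives

$$
\begin{aligned}
2U_{\mathbf j}\sum_ic_i^{\mathbf j}\nabla_iU_{\mathbf j}&=\mathcal L_mU_{\mathbf j}^2-\sum_ic_i^m(\nabla_iU_{\mathbf j})^2+2U_{\mathbf j}\sum_i(c_i^{\mathbf j}-c_i^m)\nabla_iU_{\mathbf j}\\
&\le\mathcal L_mU_{\mathbf j}^2+C\epsilon^2U_{\mathbf j}^2 .
\end{aligned}
$$

The coefficient of $U_{\mathbf j[l\to i]}$ in (12) is $K_{i-j_l}\big[1-\eta_i(\sigma)^2+O(\sum_{l'}|K_{i-j_{l'}}|)\big]$. Its main part acts on the $l$th index as $K$ times a multiplier bounded by one, so it has weighted norm at most $C\epsilon$. For the remainder, the Cauchy–Schwarz inequality gives

$$
\Big(\sum_i|K_{i-j_{l'}}K_{i-j_l}U_{\mathbf j[l\to i]}|\Big)^2\le C\epsilon^2\sum_iK_{i-j_l}^2U_{\mathbf j[l\to i]}^2 .
$$

Lemma 1, applied to a point mass, gives $\sum_jw_l(j)K_{i-j}^2\le C\epsilon^2w_l(i)$. Hence the remainder has weighted norm $O(\epsilon^2)$.

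Altogether $\dot E\le\mathcal L_mE-E$ for small $\epsilon$, and the maximum principle gives $\max_\sigma E(t)\le e^{-t}\max_\sigma E(0)$. For data on a single tuple $\mathbf u$, choose $w_l$ for the pair $(u_l,j_l)$. Linearity then gives the first bound in (13). The choice $k=1$, $w=1$ gives the second. ∎

If $\sigma$ and $\sigma'$ differ at $n$ sites, then

$$
|F(\sigma)-F(\sigma')|\le4[F]\sqrt{n/N}. \tag{14}
$$

Indeed, while $n'$ differing sites remain, one of them has $|\partial_jF|\le[F]/\sqrt{Nn'}$, and we flip that one next. In particular, $|P_tF-\mu_mF|\le4e^{-t/2}[F]$.

To handle higher derivatives, call a nonnegative translation-invariant array $\Theta_{\mathbf j}$ *localized* if

$$
\sum_{\mathbf j}\Theta_{\mathbf j}\preceq1,\qquad\sum_{\mathbf j:\ j_l-j_{l'}=r}\Theta_{\mathbf j}\preceq p(r)\quad\text{for all }r\text{ and }l\ne l'.
$$

Because $\sum p\preceq1$ and $p*p\preceq p$, three operations preserve this property:

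- summing out an entry;
- replacing an entry $i$ by one or more entries $j$, with a factor $p(j-i)$ for each, and summing over $i$;
- gluing two arrays into $N\Theta_{i,\mathbf j}\Theta'_{i,\mathbf j'}$.

A translation-invariant $F$ is *regular of order $k$* if $\|F\|_\infty\preceq1$ and the arrays $\|\partial_{\mathbf j}F\|_\infty$ of lengths up to $k$ are localized. For $k\geq1$ this implies $\|\partial_jF\|_\infty\preceq1/N$ and $[F]\preceq1$. Clearly $M$ is regular of order 4. Write $\Gamma F=\sum_ic_i^m(\nabla_iF)^2$.

**Lemma 3.** *Let $F$ be regular of order $k$, $1\le k\le4$. Then so is $\mathcal RF$. Moreover, $N\Gamma F$ and $QF$ are regular of order $k-1$, where $Q$ is any derivative of $\mathcal L_m$ in $(m,a)$. The derivatives of $\mu_m(F)$ in $(m,a)$ up to order $k$ are $O_*(1)$.*

*Proof.* We have $\|\partial_A\eta_i\|_\infty\le C\prod_{j\in A}p(j-i)$. The same holds for $c_i^m$ and for the coefficients of $Q$. The product rule therefore bounds the derivatives of $QF$ and $N\Gamma F$ by the three operations above.

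The terms with $|A|\ge2$ in (12) arise by the second operation from derivatives of lower order. By (13) and $p^{1-\delta}\preceq p$, the propagator also acts by that operation. Duhamel's formula and induction on $k$ show that $e^{t/3}\|\partial_{\mathbf j}P_tF\|_\infty$ is localized, uniformly in $t$. Integration over $t$, with (14), proves the claim for $\mathcal RF$.

Finally, for a parameter derivative $D$ and fixed $F$, we have $D\mu_m(F)=\mu_m((D\mathcal L_m)\mathcal RF)$ and $D\mathcal RF=\mathcal R(D\mathcal L_m)\mathcal RF+{\rm const}$. Each derivative of $\mu_m(F)$ is thus a finite sum of terms $\mu_m(Q_1\mathcal R\cdots Q_n\mathcal RF)$ with $n\le k$. ∎

We now remove the factors $N^{n\delta}$ from the stationary quantities by comparing different sizes.

**Lemma 4.** *As $L\to\infty$, $\rho_L\to\rho$ in $C^3$. Moreover, $\rho_L-\rho=O_*(N^{-1})$, while $\theta_L-\theta$ and $S_L-S$ are $O_*(N^{-1/2})$. As $\epsilon\to0$, the limits tend uniformly (in $C^3$ for $\rho$) to*

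$$
\rho=\frac{\tanh(Jm-H)+a}{1+a},\qquad\theta=\frac{\partial_m\rho}{1+a},\qquad S=\frac{1-\rho^2}{1+a}. \tag{15}
$$

*Proof.* Let $L'\le2L^2$ be a multiple of $L$, and mark quantities on that torus by primes. For $F'$ regular of order 2, let $\overline{F'}(\sigma)$ be its value on the periodic extension of $\sigma$. Apart from the diagonal terms, $K$ and $K'$ are the same Fourier multiplier. Their local fields therefore agree up to $O(1/N)$.

Flipping $\sigma_i$ flips all its images. By localization, the sum of $\|\partial_j\partial_{j'}F'\|_\infty$ over pairs of distinct images is $O_*\big(N^{-1}\sum_{r\ne0,\ r\equiv0\bmod L}p(r)\big)=O_*(N^{-2})$. Flipping the images one at a time gives $N\partial_i\overline{F'}=N'\overline{\partial_iF'}+O_*(1/N)$. Hence

$$
\mathcal L_m\overline{F'}=\overline{\mathcal L'_mF'}+O_*(1/N),\qquad N\Gamma\overline{F'}=\overline{N'\Gamma'F'}+O_*(1/N). \tag{16}
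$$

Apply the first relation to $\mathcal R'F'$ and average over $\mu_m$. This gives

$$
\mu_m(\overline{F'})=\mu'_m(F')+O_*(1/N), \tag{17}
$$

and in particular $\rho_L-\rho_{L'}=O_*(1/N)$.

For $\Delta=\Phi_m-\overline{\Phi'_m}$, both $\mathcal L_m\Delta$ and $\mu_m(\Delta)$ are then $O_*(1/N)$. For any $G$ we have $[G]\le N\|G\|_\infty$, so (13) and (14) give $\|\mathcal RG\|_\infty\le C\ln N\,\|G\|_\infty$. Thus $\Delta=O_*(1/N)$. By (17), the functions $m'\mapsto\mu_{m'}(\Phi_m)$ on the two tori differ by $O_*(1/N)$.

Furthermore, $2S_L=\mu_m(N\Gamma\Phi_m)$, and $\mu_m(N\Gamma\Delta)=-2N\mu_m(\Delta\mathcal L_m\Delta)\preceq1/N$. Since $\mu_m(\Gamma\,\cdot)^{1/2}$ is a seminorm, (16) and (17) give $S_L-S_{L'}=O_*(N^{-1/2})$.

The interpolation inequality $\|u\|_{C^j}\le C\|u\|_\infty^{1-j/k}\|u\|_{C^k}^{j/k}$ and Lemma 3 now give $\|\rho_L-\rho_{L'}\|_{C^3}\preceq N^{-1/4}$ and $\theta_L-\theta_{L'}=O_*(N^{-1/2})$. Any two sizes $L\le L_1\le2L$ can be compared through $L'=LL_1$. Summing over successive doublings proves convergence with the stated rates, uniformly in $\epsilon$. At fixed $L$, the limit $\epsilon\to0$ gives independent spins, for which (15) holds. Uniformity allows us to exchange the two limits. ∎

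For (15), the Jacobian of (7) at $(m_0,a_0)$ has determinant $-\rho_a\rho_{mm}\ne0$. Lemma 4 therefore proves the assertions of the theorem preceding (i).

Put $v(m,a)=(1+a)(\rho-m)$, which is $C^3$-close to $v_0$. For $m\in[-1,m_1]$ and $|\alpha|\le\alpha_0$,

$$
v(m,a_{\rm SP})\asymp(m-m_{\rm SP})^2,\qquad\partial_av\asymp1. \tag{18}
$$

The corresponding upper bounds hold on all of $[-1,1]$.

Next we return to the true process, with generator $\mathcal L$. Let $\mathcal M_t$ be the martingale part of $M_t$, and define

$$
\nu_t=\int_0^te^{-(t-s)}d\mathcal M_s,\qquad z_t=M_t-m_{\rm SP}-\nu_t,\qquad I_t=e^{-t/2}+\int_0^te^{-(t-s)/2}|\dot z_s|\,ds .
$$

The smoothed variable $z$ is absolutely continuous, with $\dot z=\mathcal LM+\nu$.

**Lemma 5.** *Let an observable $F_m$ be given for each possible value $m$ of $M$. Let $N^{-0.49}\le\zeta\le1$ and $t_{\max}\ge1$. For any initial state, except with probability $CN^2t_{\max}e^{-cN\zeta^2}$, we have for all $t\le t_{\max}$*

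$$
|\nu_t|\le C\zeta,\qquad|F_{M_t}(\sigma_t)-\mu_{M_t}(F_{M_t})|\le C[F_{M_t}]\,(I_t+\zeta). \tag{19}
$$

*Proof.* We adapt Marton's coupling argument [16]. Fix $t$, $m$ and $F=F_m$. Condition the path on $[0,t]$ on an event $\mathcal E$ of probability $e^{-N\varsigma}$, and denote the conditioned expectation and flip intensities by $\tilde{\mathbb E}$ and $\tilde c_i$. Girsanov's formula for the relative entropy [17] states that

$$
N\varsigma=\tilde{\mathbb E}\int_0^t\sum_i\big(\tilde c_i\ln(\tilde c_i/c_i)-\tilde c_i+c_i\big)\,ds .
$$

Put $\bar c=2(1+a)$. Since $c_i\le\bar c/2$, it follows that

$$
\tilde{\mathbb E}\int_0^t\frac1N\sum_i\Big[(\min(\tilde c_i,\bar c)-c_i)^2+(\tilde c_i-\bar c)_+\Big]ds\le C\varsigma. \tag{20}
$$

Mark each flip at $i$ with probability $(1-\bar c/\tilde c_i)_+$. Let $\sigma'_i$ copy $\sigma_i$ up to, but excluding, its first marked flip. Afterwards let it flip by its own clock at the rate $c_i^m(\sigma')$. By (20), the fraction $\beta$ of sites marked by time $t$ satisfies $\tilde{\mathbb E}\beta\le C\varsigma$.

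The intensity of $\sigma'_i$ differs from $c_i^m(\sigma')$ by at most

$$
|\min(\tilde c_i,\bar c)-c_i|+J(|M_s-m|+1/N)+|(K(\sigma-\sigma'))_i| .
$$

By (11), the last term has root mean square over $i$ at most $C\sqrt\beta$. Apply Dynkin's formula to $P_{t-s}F(\sigma'_s)$, and bound its drift by the Cauchy–Schwarz inequality, (13) and (20). Also use $|F(\sigma_t)-F(\sigma_t')|\le4[F]\sqrt\beta$, which follows from (14). The result is

$$
|\tilde{\mathbb E}F(\sigma_t)-\mu_mF|\le C_2[F]\big(\tilde{\mathbb E}Y+\sqrt\varsigma+1/N\big),\qquad Y=e^{-t/2}+\int_0^te^{-(t-s)/2}|M_s-m|\,ds .
$$

Choosing $\mathcal E=\{\pm(F(\sigma_t)-\mu_mF)>C_2[F](Y+2\zeta)\}$ forces $\varsigma\ge\zeta^2$. Each of these two events thus has probability at most $e^{-N\zeta^2}$.

The martingale integral defining $\nu_t$ has jumps at most $2/N$ and predictable quadratic variation at most $C/N$. Bernstein's inequality gives $|\nu_t|\le\zeta$, except with probability $2e^{-cN\zeta^2}$.

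Take a union bound over the $N+1$ values of $m$ and a time grid of mesh $1/N$. The number of flips in a grid interval is dominated by a Poisson variable of mean $1+a$, so it exceeds $N\zeta^2$ with probability at most $Ce^{-N\zeta^2}$. By (14), the bounds then extend to all times. Finally, $|M_s-M_t|\le\int_s^t|\dot z|+C\zeta$, so that $Y\le C(I_t+\zeta)$ for $m=M_t$. ∎

We apply the lemma first to $V_m=N^{-1}\sum_i\eta_i$. Since $N\partial_jV_m=\sum_iK_{i-j}(1-\eta_i^2)+O(\epsilon^2)$, we have $[V_m]\le C\epsilon$. Also, $\mathcal LM=V_M+a-(1+a)M+O(1/N)$, and stationarity gives $\mu_m(V_m)=(1+a)\rho_L-a$. As long as (19) holds, therefore,

$$
|\dot z-v(M,a)|\le C_1(\epsilon I+\zeta),\qquad|\dot z|\le C_1(\epsilon I+\omega),\qquad\omega=z^2+|\alpha|+\zeta. \tag{21}
$$

In addition $\dot I=-I/2+|\dot z|$, and $I\le C_0$ because $\dot z$ is bounded.

These relations imply that the memory term $I$ is slaved to $\omega$. Choose $r_0\le\min\{1/(32C_1),(1+m_0)/2\}$ and $B\ge\max\{16C_1,C_0/r_0^2\}$, and take $\epsilon\le1/B$. Whenever $I>B\omega$, we have $|z|<r_0$ and $|\dot z|\le2C_1I/B$. Then

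$$
\frac{d}{dt}(I-B\omega)\le-\frac I2+(1+2Br_0)\frac{2C_1I}{B}\le-\frac14(I-B\omega).
$$

Consequently,

$$
I_t\le B\omega_t+C_0e^{-t/4}. \tag{22}
$$

For the perfect LS start the last term is absent, because $|z_0|\ge r_0$ gives $I_0\le B\omega_0$.

Write $\alpha_\pm=\max(\pm\alpha,0)$. Inserting (22) and (18) into (21), we find for small $\epsilon$ and $t<\tau$ that

$$
c(z^2+\alpha_+)-C(\alpha_-+\zeta)\le\dot z\le C(z^2+\alpha_++\zeta)-c\,\alpha_- . \tag{23}
$$

For fixed $\alpha<0$, take $\zeta$ to be a small multiple of $|\alpha|$. Then $\dot z<0$ near $z=0$, so $z$ stays negative and $M<m_1$ as long as (19) holds. With probability tending to one, this lasts until time $e^{c\alpha^2N}$. Conversely, in each unit of time there is a probability of at least $e^{-CN}$ that every molecule receives a photon and no thermal update occurs. This proves (i).

For fixed $\alpha>0$, take $\zeta=N^{-0.49}$. Then $\dot z\asymp z^2+\alpha$, and integration proves (ii).

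We turn to the critical window, $\alpha=O(N^{-2/3})$. Take $\zeta=N^{-0.49}$, $t_{\max}=N$ and $b=N^{-0.24}$. The exponent of $b$ is chosen so that $\zeta\ll b^2$ and $b^3\ll N^{-2/3}$.

Let $t_1$ and $t_2$ be the first times at which $z\ge-b/2$ and $z\ge b/2$. By (23), $\dot z\ge cz^2$ for $|z|\ge b/4$. Hence $t_1$ and $\tau-t_2$ are $O(1/b)=o(\tau_N)$, and $z\ge-b/2$ between $t_1$ and $t_2$. On that interval $y=M-m_{\rm SP}$ satisfies $|y|\le b$, and $I+\zeta\le Cb^2$.

The slow variable is a corrector, in the sense of the martingale approach to averaging [18]. Let $\mathcal L_*$, $\Gamma_*$, $\Phi$ and $\rho_L^*$ denote the frozen quantities at $(m_{\rm SP},a_{\rm SP})$. Put $G_m=(\mathcal L_m-\mathcal L_*)\Phi$, with $\mathcal L_m$ taken at the actual intensity $a$. Then $\mathcal L_m\Phi=\rho_L^*-M+G_m$. The $\mu_m$-average of the left side vanishes, so we have the exact identity

$$
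\mathcal L_m\Phi=\rho_L(m,a)-M+G_m-\mu_m(G_m). \tag{24}
$$

By Lemma 3, $[\Phi]\preceq1$ and $[N\Gamma_*\Phi]\preceq1$, while $[G_m]\preceq b$ for $|m-m_{\rm SP}|\le b$. We apply Lemma 5 to these three observables and expand their stationary means by Lemmas 3 and 4. We also use (24) at $m=M$, together with $\mathcal L\Phi=\mathcal L_M\Phi+O_*(1/N)$. Between $t_1$ and $t_2$ this gives

$$
\begin{aligned}
\Phi&=\theta y+O_*(b^2),\\
\mathcal L\Phi&=\rho(M,a)-M+O_*(b^3)=\rho_a\alpha+\frac{\rho_{mm}}{2\theta^2}\Phi^2+O_*(b^3),\\
N\sum_ic_i(\nabla_i\Phi)^2&=N\Gamma_*\Phi+O_*(b)=2S+O_*(b).
\end{aligned} \tag{25}
$$

Set $X=\Phi/(\theta\ell)$ with $\ell=[2S/(\rho_{mm}\theta N)]^{1/3}$, and measure time in units of $\tau_N$. By (8) and (25), $X$ has drift $x+X^2+o(1)$ and quadratic-variation rate $2+o(1)$, uniformly on the interval. Its jumps are $O_*(N^{-2/3})$, and $|X|\le CN^{1/3}b$. Also, $X\to-\infty$ at $t_1$ and $X\to+\infty$ at $t_2$ as $N\to\infty$.

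To identify the passage time, put $W(X)=xX+X^3/3$, $\phi_0=1$, and

$$
\phi_{n+1}(X)=\int_{-\infty}^XdY\int_{-\infty}^YdZ\,e^{W(Z)-W(Y)}\phi_n(Z),\qquad\phi=\sum_{n\ge0}\lambda^n\phi_n\quad(\lambda>0).
$$

The substitution $u=Y-Z$ and a Gaussian integration give $\phi_1(\infty)=f(x)$. Induction gives $\phi_n\le\phi_1^n/n!$, and $\phi_1'=O((1+X^2)^{-1})$. Thus $\phi$ is bounded and increasing, $\phi(-\infty)=1$, and

$$
\phi''+(x+X^2)\phi'=\lambda\phi .
$$

It follows that $\phi'$ and $\phi''$ are bounded and that $\phi'''=O(1+X^2)$. By Itô's formula, $\langle e^{-\lambda\mathcal T_x}\rangle=1/\phi(\infty)$, and so $\langle\mathcal T_x\rangle=f(x)$.

Now apply Dynkin's formula to $e^{-\lambda(t-t_1)/\tau_N}\phi(X_t)$. Stop at $t_2$, at $t_{\max}$, or at the first failure of (19), whichever comes first. The last two possibilities contribute $o(1)$. The errors in the drift and quadratic variation are $o(1)$. The third-order Taylor term is $O_*(N^{2/3}b^2\cdot N^{-2/3})=o(1)$. All these errors are integrated against the exponential discount. Therefore

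$$
\langle e^{-\lambda\tau/\tau_N}\rangle\to1/\phi(\infty), \tag{26}
$$

which proves convergence in distribution.

For the moments, start from an arbitrary configuration. After time $\ln^2N$ the last term in (22) is smaller than $\zeta$, and the preceding argument applies. The only change is that $X$ may start further to the right, or that the window may already have been passed. Since $\phi\ge1$, we obtain $\langle e^{-\tau/\tau_N}\rangle\ge c$, uniformly in the initial state. Thus $\tau\le C\tau_N$ has probability bounded below from every state. By the Markov property, $\tau/\tau_N$ has a uniform exponential tail, and all its moments converge. This completes the proof of the theorem. ∎

We also obtain the leading shift of the threshold. Multiply $\kappa$ by a parameter $s\in[-1,1]$. Since $(K\sigma)_i\preceq1$, Lemmas 3 and 4 remain valid with $s$ as a third variable, so $\rho$ is $C^3$ in $(m,a,s)$. We may therefore expand $(1+a)\rho_L=a+\mu_m(\eta_i)$ about $s=0$ at finite $L$ and pass to the limit. The linear term drops out because $\sum_rK_r=O(1/N)$. With $\eta=\tanh(Jm-H)$, $\rho$ given by (15), and $\overline{\kappa^2}$ the zone average of $\kappa^2$, we find

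$$
v=v_0-\eta(1-\eta^2)(1-\rho^2)\,\overline{\kappa^2}+O(\epsilon^3).
$$

Requiring the minimum over $m$ to vanish gives

$$
a_{\rm SP}=a_0+\eta(1-\eta^2)(1+m_0)\,\overline{\kappa^2}+O(\epsilon^3), \tag{27}
$$

with $\eta$ evaluated at $m_0$. There $\eta<0$, because $\partial_m^2v_0>0$. At fixed $J$ and $H$, the anisotropic interaction thus lowers the threshold at leading order.

In conclusion, the spinodal scaling observed in Ref. [6] is exact in elastic crystals with a weak $r^{-d}$ interaction, and it holds for the entire distribution of the relaxation time. The ratio of the standard deviation to the mean tends to $[1-2\phi_2(\infty)/f(x)^2]^{1/2}$. At $x=0$ this is known to equal $1/\sqrt3$ [9], which provides a way to locate the threshold without fitting amplitudes.

The proof assumes periodic boundaries, Glauber rates, and a harmonic lattice that relaxes instantly. We have not computed $\epsilon_0$, and the particular ball-and-spring model simulated in Ref. [6] is not covered. The dependence of the exponent in (i) on $\alpha$ is not claimed to be optimal. Whether the sharp threshold survives strong anisotropy remains open.

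---

[1] P. Gütlich, A. Hauser, and H. Spiering, Angew. Chem. Int. Ed. **33**, 2024 (1994).

[2] L. B. Frechette, C. Dellago, and P. L. Geissler, Phys. Rev. B **102**, 024102 (2020); arXiv:2004.10373.

[3] G. Ruzzi *et al.*, arXiv:2008.08738.

[4] A. I. Larkin and S. A. Pikin, Sov. Phys. JETP **29**, 891 (1969).

[5] P. A. Rikvold, H. Tomita, S. Miyashita, and S. W. Sides, Phys. Rev. E **49**, 5080 (1994).

[6] S. Miyashita, P. A. Rikvold, T. Mori, Y. Konishi, M. Nishino, and H. Tokoro, Phys. Rev. B **80**, 064414 (2009); arXiv:0905.1161.

[7] R. Kubo, K. Matsuo, and K. Kitahara, J. Stat. Phys. **9**, 51 (1973); W. Paul, D. W. Heermann, and K. Binder, J. Phys. A **22**, 3325 (1989).

[8] T. Mori, S. Miyashita, and P. A. Rikvold, Phys. Rev. E **81**, 011135 (2010); arXiv:0911.3748.

[9] D. Sigeti and W. Horsthemke, J. Stat. Phys. **54**, 1217 (1989); B. Lindner, A. Longtin, and A. Bulsara, Neural Comput. **15**, 1761 (2003).

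[10] D. Hathcock and J. P. Sethna, Phys. Rev. Research **3**, 013156 (2021); arXiv:1902.07382.

[11] G. Giacomin and M. Merle, Bernoulli **21**, 2242 (2015).

[12] J.-F. de Kemmeter, S. Ruffo, and S. Gherardini, arXiv:2606.25919.

[13] E. M. Stein, Proc. Amer. Math. Soc. **8**, 250 (1957).

[14] D. Bakry and M. Émery, in *Séminaire de Probabilités XIX* (Springer, 1985), p. 177.

[15] S. Wang, arXiv:2608.22159.

[16] K. Marton, Ann. Probab. **24**, 857 (1996).

[17] C. Léonard, in *Séminaire de Probabilités XLIV* (Springer, 2012), p. 429.

[18] G. C. Papanicolaou, D. Stroock, and S. R. S. Varadhan, in *Duke Turbulence Conference* (Duke Univ. Math. Ser. III, 1977).
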